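\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=black,linkcolor=black]{hyperref}

\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\myd}{\,\mathrm{d}}
\newcommand{\spa}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[An Elementary Proof of Finite Topological Type]{An Elementary Proof of
Finite Topological Type under Non-negative Ricci Curvature and Almost Maximal
Local Rewinding Volume}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of H.~Huang's theorem that an open manifold with
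non-negative Ricci curvature, small excess and almost maximal local rewinding
volume has finite topological type. One linear equation smooths the distance
function, and a midpoint inequality shows that the solution has no critical
point near infinity. Curvature enters only through the volume and Laplacian
comparison theorems. The proof uses no Gromov-Hausdorff convergence, almost
splitting theorem, gradient estimate or transformation theorem.
\end{abstract}

\maketitle

\section{Introduction}

We study when an open manifold, that is, a connected, complete and non-compact
Riemannian manifold, is homeomorphic to the interior of a compact manifold with
boundary. This property is called finite topological type. It follows from
non-negative sectional curvature by the soul theorem, but it does not follow
from non-negative Ricci curvature (\cite{SY89}). The model for positive results
in the Ricci case is the following.

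\begin{theorem}[\cite{AG90}]
An open $n$-manifold with $\Ric\ge0$, $\inf\sec>-\infty$ and diameter growth
$o(r^{1/n})$ has finite topological type.
\end{theorem}

Here the growth condition makes the excess small, and the sectional curvature
bound lets Toponogov's theorem exclude critical points of the distance function.
Huang \cite{Hu22} found that a volume condition on local universal covers can
take the place of the sectional curvature bound. To state his result, let
$(M,p)$ be a pointed open $n$-manifold, let $r_p=d(p,\cdot)$, and let $w_n$ be
the volume of the unit ball in $\R^n$.

\begin{definition}[Local rewinding volume]
Let $\tilde x$ be a lift of $x$ to the Riemannian universal cover of $B_r(x)$.
We write $\widetilde{\vol}(B_r(x))$ for the volume of the ball $B_r(\tilde x)$
in that cover.
\end{definition}

\begin{definition}[Excess function]
For $x\ne p$, put $e_p(x)=d\big(x,\partial B_{2r_p(x)}(p)\big)-r_p(x)$.
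\end{definition}

\begin{theorem}[\cite{Hu22}]\label{Main}
For each $n$ there is $\delta=\delta(n)>0$ with the following property. Let
$(M,p)$ be an open $n$-manifold with $\Ric\ge0$. Let $\alpha\in[0,1]$ and $s>0$,
with $s\le\delta$ if $\alpha=1$. If
\[
\frac{e_p(x)}{r_p(x)^\alpha}\le\delta s,\qquad
\widetilde{\vol}\big(B_{sr_p(x)^\alpha}(x)\big)\ge(1-\delta)w_ns^nr_p(x)^{n\alpha}
\]
for all $x$ outside a compact set, then $M$ has finite topological type.
\end{theorem}

Our purpose is to prove Theorem \ref{Main} from classical comparison geometry.
The particular form of the scale $sr_p^\alpha$ plays no role in the argument, so
we prove a slightly more general statement.

\begin{theorem}\label{General}
For each $n$ there is $\delta=\delta(n)\in(0,1)$ with the following property.
Let $(M,p)$ be an open $n$-manifold with $\Ric\ge0$, and let
$\rho:M\to(0,\infty)$ be $1$-Lipschitz. If
\begin{equation}\label{Hyp}
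e_p(x)\le\delta\rho(x),\qquad
\widetilde{\vol}\big(B_{\rho(x)}(x)\big)\ge(1-\delta)w_n\rho(x)^n
\end{equation}
for all $x$ outside a compact set, then $M$ is diffeomorphic to the interior of
a compact manifold with boundary.
\end{theorem}

The proof in \cite{Hu22} has two steps. First, harmonic replacements of $r_p$ on
a sequence of annuli are shown to be almost splitting functions (\cite{CC96})
and are glued together. Second, the glued function is lifted to the local covers
and shown to be non-degenerate there. The second step is the deeper one. It uses
a covering lemma from \cite{KW11}, the almost rigidity of balls of almost
maximal volume (\cite{Co97,CC96}), and a transformation theorem, which is
obtained by blow-up from a gap theorem for harmonic functions on RCD spaces
(\cite{HH22}). Transformation theorems originate in \cite{CN15,CJN21}; see
\cite{HP22,Ch26} for other versions. The most direct treatment of non-degeneracy
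that we know is Xu's recent one for harmonic $n$-tuples
\cite[Theorem 3.1]{Xu26}. It controls their Gram matrices from scale to scale,
using Poisson replacements of squared distances, Bochner's formula, cut-off
functions with bounded Laplacian, the Poincar\'e inequality and Moser iteration.

We keep Huang's two-step plan and replace both steps. For the first, we solve
the single equation
\[
\lambda^2\Delta h=h-r_p,\qquad \lambda=\sqrt\delta\,\rho .
\]
The maximum principle bounds $|h-r_p|$, and the equation then bounds
$|\Delta h|$. We need no bound on the gradient or Hessian of $h$. For the
second, we prove a midpoint inequality (Proposition \ref{Midpoint}): under
almost maximal volume, a function with small Laplacian is almost affine along
short geodesics. It comes from integration by parts in polar coordinates and the
parallelogram law in $L^2$. By induction, the oscillation of $h$ about a point
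retains at least $2/5$ of its size each time the radius is halved. At a critical
point it would have to decay at the rate $1/4$.

\begin{remark}[Sources of the ideas]\quad
\begin{itemize}
\item[(1)] Distance-like functions are constructed from linear elliptic
equations in \cite{ScY94,BS16}. The equation above with constant $\lambda$,
together with a quadratic barrier, is used to build cut-off functions in
\cite[\S2.1]{Xu26}. The use of two opposite distance functions as barriers goes
back to the Cheeger-Gromoll splitting theorem and to \cite{AG90,CC96}.

\item[(2)] Lemma \ref{MeanValue} is a standard consequence of volume comparison;
compare \cite[(2.1)--(2.3)]{Xu26}. Differences of squared distances are used as
harmonic functions that recover the metric by Carron and Tewodrose \cite{CT19},
in their proof of Colding's almost rigidity theorem. Lemma \ref{Isometry} is an
averaged analogue of \cite[(2.15)]{Xu26}, which concerns Poisson replacements
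and is proved through Hessian estimates.

\item[(3)] Comparing averages about nearby centers is Nelson's method for
Liouville's theorem \cite{Ne61}; we apply it to second differences. Propagating
a doubling inequality of non-integer order is the usual three circles scheme
(see \cite{Xu16}), and a similar growth gap underlies the transformation
theorems.
\end{itemize}
\end{remark}

\begin{remark}
No constant below comes from a compactness argument, so $\delta(n)$ is
effective. On the other hand, the method of \cite{Hu22} also covers variants in
which the volume condition is replaced by a bound on sectional curvature or
conjugate radius. We do not treat those variants.
\end{remark}

Section 2 lists the classical facts that we use and proves three short lemmas
about balls of almost maximal volume. Section 3 constructs $h$. Section 4 proves
the midpoint inequality and the non-degeneracy of $h$, and deduces Theorems
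\ref{General} and \ref{Main}.

\section{Preliminary}

We assume $n\ge2$, the case $n=1$ being trivial. The letter $C$ denotes positive
constants depending only on $n$, and $O(E)$ denotes a quantity of absolute value
at most $CE$. Balls are open. For a point $a$ we put
\[
d_a=d(a,\cdot),\qquad q_a=\tfrac12d_a^2,\qquad X_af=\spa{\nabla q_a,\nabla f},
\qquad A^a_tf=\frac1{w_nt^n}\int_{B_t(a)}f .
\]
Gradients of Lipschitz functions are understood almost everywhere.

Besides basic differential topology, we use the following textbook facts; see
\cite[Chapter 7]{Pe16} and \cite[Chapters 6 and 8]{GT01}.

\begin{itemize}
\item[(V)] \emph{Volume comparison.} Suppose that $\Ric\ge0$ and that the closed
balls about $a$ of radius less than $R$ are compact. For tangent vectors $z$ at
$a$ with $|z|<R$, let $J(z)$ be the Jacobian of $\exp_a$ before the cut locus,
and $0$ from the cut locus on. Then $J(0)=1$, and $J$ is non-increasing along
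rays. Hence $\vol(B_t(a))/(w_nt^n)$ is at most $1$ and is non-increasing for
$t\in(0,R]$.

\item[(L)] \emph{Laplacian comparison.} On a complete manifold with $\Ric\ge0$,
we have $\Delta d_a\le(n-1)/d_a$ away from $a$ and $\Delta d_a^2\le2n$
everywhere, in the barrier sense.

\item[(D)] \emph{The Dirichlet problem.} Let $\Omega$ be a relatively compact
open set with smooth boundary in an open manifold, and let $c\ge0$, $f$, $g$ be
Lipschitz on $\overline\Omega$. Then $\Delta h-ch=f$ has a solution
$h\in C^2(\Omega)\cap C(\overline\Omega)$ with $h=g$ on $\partial\Omega$. By the
interior Schauder estimates, a locally bounded sequence of solutions of one such
equation subconverges in $C^2_{\mathrm{loc}}$.
\end{itemize}

\subsection{Mean Value Formulas}

Local covers are incomplete, so we work in the following setting.

\begin{definition}
Let $0<\eps\le\frac1{10}$. A pointed Riemannian $n$-manifold $(N,o)$ is
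\emph{$\eps$-regular} if $\Ric\ge0$, the closed balls about $o$ of radius less
than $1/\eps$ are compact, and $\vol(B_{1/\eps}(o))\ge(1-\eps)w_n\eps^{-n}$.
\end{definition}

By (V), $\vol(B_t(o))\ge(1-\eps)w_nt^n$ then holds for all $t\le1/\eps$. So the
property persists if $\eps$ is increased, or if all distances are multiplied by
a factor larger than $1$. In the rest of this section $(N,o)$ is $\eps$-regular.

\begin{lemma}\label{MeanValue}
Let $a\in B_1(o)$.
\begin{itemize}
\item[(1)] If $f$ is locally Lipschitz on $B_2(o)$ and $0<r\le1$, then
\[
A^a_rf=f(a)+\int_0^rA^a_t(X_af)\,\frac{\mathrm{d}t}t
+O\Big(\eps\sup_{B_1(a)}|f|\Big).
\]
\item[(2)] If $\phi$ is Lipschitz and vanishes outside $B_3(a)$, then
\[
\int_N(X_a\phi+n\phi)=O\big(\eps\sup|\phi|\big).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Since $B_{1/\eps-1}(a)\supset B_{1/\eps-2}(o)$, (V) gives
$\vol(B_4(a))\ge(1-C\eps)w_n4^n$. With $J$ the Jacobian at $a$, this is the
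first of the inequalities
\begin{equation}\label{Deficit}
\int_{|z|<4}(1-J(z))\myd z\le C\eps,\qquad
\int_{|\xi|=1}(1-J(3\xi))\myd\xi\le C\eps .
\end{equation}
The second follows by restricting the first to $3<|z|<4$ and using the
monotonicity of $J$. If $g$ is Lipschitz on $[0,T]$ and $T|z|\le3$, integration
by parts against the monotone function $t\mapsto J(tz)$ gives
\begin{equation}\label{Parts}
\Big|g(T)J(Tz)-g(0)-\int_0^Tg'(t)J(tz)\myd t\Big|\le(1-J(Tz))\max|g| .
\end{equation}

For (1), take $|z|<1$, $T=r$ and $g(t)=f(\exp_atz)$. Then
$tg'(t)=(X_af)(\exp_atz)$ for almost all $(t,z)$ with $J(tz)>0$. Average
\eqref{Parts} over $|z|<1$, and use \eqref{Deficit} and the formula
\[
A^a_tF=\frac1{w_n}\int_{|z|<1}F(\exp_atz)J(tz)\myd z .
\]

For (2), take a unit vector $z=\xi$, $T=3$ and $g(t)=t^n\phi(\exp_at\xi)$. Both
boundary terms in \eqref{Parts} vanish, because $J(3\xi)>0$ implies
$d_a(\exp_a3\xi)=3$. Before the cut locus,
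$g'(t)=t^{n-1}(X_a\phi+n\phi)(\exp_at\xi)$. Now integrate over $\xi$ and use
\eqref{Deficit}.
\end{proof}

To estimate the integrand in (1) we use the function
$\phi^a_t=(\frac12t^2-q_a)_+$. Its gradient is $-\nabla q_a$ on $B_t(a)$ and
zero elsewhere, so
\begin{equation}\label{Test}
\int_{B_t(a)}X_af=-\int_N\spa{\nabla\phi^a_t,\nabla f}.
\end{equation}

\subsection{Squared Distance Functions}

We have $|\nabla q_a|^2=2q_a$ almost everywhere. Writing $q_b=q_a+v$ and
expanding $|\nabla q_b|^2=2q_b$, we obtain
\begin{equation}\label{Eikonal}
v=X_av+\tfrac12|\nabla v|^2\qquad\text{for }v=q_b-q_a .
\end{equation}
In $\R^n$, the gradient of $v$ is the constant vector $a-b$. The next lemma says
that in $N$ it has almost the same $L^2$-norm.

\begin{lemma}\label{Isometry}
For $a,b\in B_1(o)$ and $0<r\le1$,
\[
\int_{B_r(a)}|\nabla q_b-\nabla q_a|^2=w_nr^nd(a,b)^2+O(\eps^{1/n}).
\]
\end{lemma}

\begin{proof}
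Let $v=q_b-q_a$ and $0<t\le1$. By \eqref{Test} and Lemma \ref{MeanValue}(2),
applied at $a$ and at $b$,
\[
\int_{B_t(a)}X_av=\int_N(X_a\phi^a_t-X_b\phi^a_t)=O(\eps t^2).
\]
Also $|X_av|\le4t$ on $B_t(a)$. Since $\min\{1,y\}\le y^{1/n}$ for $y\ge0$,
\[
t^{-1}|A^a_t(X_av)|\le C\min\{1,\eps t^{1-n}\}\le C\eps^{1/n}t^{1/n-1}.
\]
Thus $A^a_r(X_av)=O(\eps^{1/n})$. The right side is integrable on $(0,1)$, so
Lemma \ref{MeanValue}(1) gives $A^a_rv=v(a)+O(\eps^{1/n})$. Now apply $A^a_r$ to
\eqref{Eikonal} and note that $2v(a)=d(a,b)^2$.
\end{proof}

\begin{lemma}\label{SecondDifference}
Let $a,b,m\in B_1(o)$ satisfy $d(a,m)=d(m,b)=\frac12d(a,b)=\ell$. Then
\[
\int_{B_1(m)}|q_a+q_b-2q_m|\le C\big(\ell^{3/2}+\eps^{1/(2n)}\big).
\]
\end{lemma}

\begin{proof}
Note that $\ell<1$. Put $v_a=q_a-q_m$, $v_b=q_b-q_m$ and $W=v_a+v_b$, and let
$\|\cdot\|$ be the $L^2$-norm on $B_1(m)$. By Lemma \ref{Isometry}, both
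$\|\nabla v_a\|^2$ and $\|\nabla v_b\|^2$ equal $w_n\ell^2+O(\eps^{1/n})$. Since
$B_{1-\ell}(a)\subset B_1(m)$, the same lemma gives
\[
\|\nabla v_a-\nabla v_b\|^2\ge4w_n(1-\ell)^n\ell^2-C\eps^{1/n}.
\]
The terms of order $\ell^2$ therefore cancel in the parallelogram law:
\[
\|\nabla W\|^2=2\|\nabla v_a\|^2+2\|\nabla v_b\|^2-\|\nabla v_a-\nabla v_b\|^2
\le4nw_n\ell^3+C\eps^{1/n}.
\]
Adding the identities \eqref{Eikonal} for $v_a$ and $v_b$, both with center $m$,
gives
\[
W=X_mW+\tfrac12|\nabla v_a|^2+\tfrac12|\nabla v_b|^2 .
\]
On $B_1(m)$ we have $|X_mW|\le|\nabla W|$. By the Cauchy-Schwarz inequality,
$\int_{B_1(m)}|W|\le C(\|\nabla W\|+\ell^2+\eps^{1/n})$, and the lemma follows.
\end{proof}

\section{Approximate Distance Function}

This section uses the excess condition and not the volume condition.

\begin{theorem}\label{Approx}
Let $(M,p)$ be an open $n$-manifold with $\Ric\ge0$, let
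$0<\eps\le\frac1{16n}$, and let $\lambda:M\to(0,\infty)$ be $\eps$-Lipschitz.
Suppose that $\lambda\le2\eps r_p$ and $e_p\le\eps\lambda$ on $U=\{r_p>R\}$,
where $R>0$. Then there is $h\in C^2(U)$ with
\[
|h-r_p|\le16n\eps\lambda,\qquad \lambda|\Delta h|\le16n\eps .
\]
\end{theorem}

\begin{proof}
Let $\Omega\Subset U$ be an open set with smooth boundary. By (D) we can solve
\begin{equation}\label{PDE}
\lambda^2\Delta h=h-r_p
\end{equation}
in $\Omega$ with $h=r_p$ on $\partial\Omega$. Extend $h$ by $r_p$ outside
$\Omega$. We claim that
\[
\mu:=\max_M\frac{|h-r_p|}\lambda\le16n\eps .
\]
Granting this, let $\Omega$ exhaust $U$. By (D), a subsequence converges to a
$C^2$ solution of \eqref{PDE} on $U$ that satisfies the first estimate of the
theorem. The second then follows from \eqref{PDE}.

Suppose that $\mu>16n\eps$, and let $x\in\Omega$ attain the maximum. Multiplying
distances, $h$ and $\lambda$ by the same constant, we may assume $\lambda(x)=1$.
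Then $r_p(x)\ge1/(2\eps)$, and $\lambda\le1+\eps$ on $B=\overline{B_1(x)}$. Let
$x'$ be a point of $\partial B_{2r_p(x)}(p)$ nearest to $x$, and put
$\beta=r_p(x')-d_{x'}$. Then
\[
\beta\le r_p,\qquad \beta(x)=r_p(x)-e_p(x)\ge r_p(x)-\eps .
\]
Both $p$ and $x'$ are at distance at least $r_p(x)-1\ge1/(4\eps)$ from $B$. So
(L) gives $\Delta r_p\le4n\eps$ and $\Delta\beta\ge-4n\eps$ on $B$.

Put $f=h-r_p$ if $h(x)>r_p(x)$, and $f=\beta-h$ otherwise. In either case,
\[
f\le|h-r_p|\le\mu\lambda,\qquad f(x)\ge\mu-\eps,\qquad
\Delta f\ge\lambda^{-2}f-4n\eps\ \text{ on }B\cap\Omega,
\]
the last inequality in the barrier sense. Consider $F=f-\frac\mu{8n}d_x^2$.
Where $d_x=1$,
\[
F\le\mu(1+\eps)-\frac\mu{8n}\le\mu-\frac\mu{16n}<\mu-\eps\le F(x).
\]
Hence $F|_B$ attains its maximum at some $y\in B_1(x)$, and
$f(y)\ge\mu-\eps\ge\frac{15}{16}\mu$. Since $f\le0$ outside $\Omega$, we have
$y\in\Omega$. Also $\lambda(y)\le\frac{17}{16}$, so
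$\lambda(y)^{-2}f(y)\ge\mu/2$. By (L), at $y$,
\[
\Delta F\ge\frac\mu2-4n\eps-\frac\mu4>0
\]
in the barrier sense. This is impossible at a local maximum.
\end{proof}

\section{Finite Topological Type}

It remains to exclude critical points of $h$. The following inequality takes the
place of the transformation theorem. What matters is that the exponent of $\ell$
is larger than $1$.

\begin{proposition}[Midpoint inequality]\label{Midpoint}
Let $(N,o)$ be $\eps$-regular and let $u\in C^2(B_2(o))$. If $a,b,m\in B_1(o)$
satisfy $d(a,m)=d(m,b)=\frac12d(a,b)=\ell$, then
\[
|u(a)+u(b)-2u(m)|\le C_0\big(\ell^{3/2}+\eps^{1/(2n)}\big)\sup_{B_2(o)}|u|
+C_0\sup_{B_2(o)}|\Delta u|,
\]
where $C_0$ depends only on $n$.
\end{proposition}

\begin{proof}
All suprema are over $B_2(o)$. Put $E=\eps\sup|u|+\sup|\Delta u|$, and let
$c\in B_1(o)$. For $0<t\le1$, \eqref{Test} gives
$\int_{B_t(c)}X_cu=\int\phi^c_t\Delta u$, so
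$|A^c_t(X_cu)|\le t^2\sup|\Delta u|$. By Lemma \ref{MeanValue}(1),
\[
A^c_ru=u(c)+O(E)\qquad(0<r\le1).
\]

Fix a smooth function $\chi:\R\to\R$, depending only on $n$, which vanishes on
$[\frac12,\infty)$ and satisfies $\int_{\R^n}\chi(\frac12|z|^2)\myd z=1$. Since
$\chi(q_c)=-\int_0^1r\chi'(\frac12r^2)\mathbf 1_{B_r(c)}\myd r$, we have
\[
\int\chi(q_c)u=\int_0^1\kappa(r)A^c_ru\myd r,\qquad
\kappa(r)=-w_nr^{n+1}\chi'(\tfrac12r^2).
\]
The same formula for the function $1$ on $\R^n$ shows that $\int_0^1\kappa=1$.
Hence $\int\chi(q_c)u=u(c)+O(E)$. Taking $c=a,b,m$, we get
\[
u(a)+u(b)-2u(m)=\int_{B_2(o)}\big(\chi(q_a)+\chi(q_b)-2\chi(q_m)\big)u+O(E).
\]

On $B_2(o)$, both $|q_a-q_m|$ and $|q_b-q_m|$ are at most $3\ell$. By Taylor's
formula,
\[
\chi(q_a)+\chi(q_b)-2\chi(q_m)=\chi'(q_m)(q_a+q_b-2q_m)+O(\ell^2).
\]
Since $\chi'(q_m)$ vanishes outside $B_1(m)$ and $\vol(B_2(o))\le C$, Lemma
\ref{SecondDifference} completes the proof.
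\end{proof}

\begin{lemma}[Non-degeneracy]\label{NonDeg}
There is $\eps_0=\eps_0(n)\in(0,\frac1{10}]$ with the following property. Let
$(N,o)$ be $\eps_0$-regular, let $u\in C^2(B_1(o))$ with $u(o)=0$, and put
$S(t)=\sup_{B_t(o)}|u|$. Suppose that
\begin{itemize}
\item[(1)] $|S(t)-t|\le\eps_0$ for $0<t\le1$,
\item[(2)] $|\Delta u|\le\eps_0$ on $B_1(o)$.
\end{itemize}
Then $\mathrm{d}u(o)\ne0$.
\end{lemma}

\begin{proof}
Since $\frac52<2^{3/2}$, we can choose first an integer $k\ge1$ and then
$\eps_0\le2^{-k}/14$, both depending only on $n$, so that
\begin{equation}\label{Choice}
C_0\big(\tfrac52\big)^k\big(2^{-3k/2}+\eps_0^{1/(2n)}\big)+2C_04^k\eps_0
\le\tfrac15 .
\end{equation}

Write $S_j=S(2^{-j})$. Let $j\ge k$ and $b\in B_{2^{-j}}(o)$, and let
$m\in B_{2^{-j-1}}(o)$ be the midpoint of a minimal geodesic from $a=o$ to $b$.
Apply Proposition \ref{Midpoint} after dividing distances by
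$t=2^{k-j-1}\le\frac12$. In the new metric $\ell<2^{-k}$, the Laplacian is
$t^2\Delta$, and the ball of radius $2$ is the old $B_{2^{k-j}}(o)$. Taking the
supremum over $b$ gives
\begin{equation}\label{Recursion}
S_j\le2S_{j+1}+C_0\big(2^{-3k/2}+\eps_0^{1/(2n)}\big)S_{j-k}
+C_04^{k-j}\eps_0\qquad(j\ge k).
\end{equation}

We show by induction that $S_{j+1}\ge\frac25S_j$ for all $j\ge0$. For $j<k$,
condition (1) and $\eps_0\le2^{-j}/14$ give
\[
S_{j+1}\ge2^{-j-1}-\eps_0\ge\tfrac25(2^{-j}+\eps_0)\ge\tfrac25S_j .
\]
Let $j\ge k$, and assume the inequality for all smaller indices. Then
$S_{j-k}\le(\frac52)^kS_j$. Since $S_0\ge\frac12$, also
$4^{-j}\le(\frac25)^j\le2S_j$. So \eqref{Recursion} and \eqref{Choice} give
$S_j\le2S_{j+1}+\frac15S_j$, which is the required inequality.

Thus $4^jS_j\ge\frac12(\frac85)^j\to\infty$. If $\mathrm{d}u(o)$ were zero,
$4^jS_j$ would be bounded by Taylor's theorem, because $u$ is $C^2$.
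\end{proof}

\subsection{Proof of Theorem \ref{General}}

Put $\eps=\eps_0/(64n)$, $\delta=\eps^2$ and $\lambda=\eps\rho$. Choose
$R\ge\rho(p)$ so that \eqref{Hyp} holds on $U=\{r_p>R\}$. On $U$ we have
$\lambda\le\eps(\rho(p)+r_p)\le2\eps r_p$ and $e_p\le\eps\lambda$. Let $h$ be
given by Theorem \ref{Approx}.

We claim that $\mathrm{d}h(x)\ne0$ whenever $r_p(x)>2R$. Rescale distances, $h$,
$\rho$, $\lambda$ and $R$ so that $\lambda(x)=1$. Then $\rho(x)=1/\eps$. Since
$1\le2\eps r_p(x)\le\frac12r_p(x)$, the ball $B_1(x)$ lies in $U$. On this ball
$\frac12\le\lambda\le2$, so
\begin{equation}\label{Local}
|h-r_p|\le\tfrac12\eps_0,\qquad|\Delta h|\le\tfrac12\eps_0
\qquad\text{on }B_1(x).
\end{equation}

Let $\pi:(N,o)\to(B_{1/\eps}(x),x)$ be the Riemannian universal cover. Geodesics
from $x$ of length less than $1/\eps$ lift to $N$. By the Hopf-Rinow argument,
the closed balls about $o$ of radius less than $1/\eps$ are therefore compact.
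By \eqref{Hyp}, $(N,o)$ is $\eps$-regular, and hence $\eps_0$-regular.

Put $u=h\circ\pi-h(x)$ on $B_1(o)$. For $0<t\le1$, path lifting gives
$\pi(B_t(o))=B_t(x)$. Moreover
\[
\sup_{B_t(x)}|r_p-r_p(x)|=t,
\]
because $r_p$ is $1$-Lipschitz and decreases at unit speed along a minimal
geodesic from $x$ to $p$. So \eqref{Local} gives both conditions of Lemma
\ref{NonDeg}. Hence $\mathrm{d}u(o)\ne0$, which proves the claim.

On $U$ we also have $|h-r_p|\le32n\eps^2r_p\le\frac12r_p$, so $h\to+\infty$ at
infinity. Multiply $h$ by a cut-off function equal to $1$ near infinity to
extend it to $M$, and approximate it by a smooth function in the strong $C^1$
topology (\cite[Chapter 2]{Hi76}). We obtain a smooth proper function
$H:M\to\R$, bounded below, with no critical point in $\{H\ge c\}$ for some $c$.
The flow of $\nabla H/|\nabla H|^2$ identifies $\{H\ge c\}$ with
$H^{-1}(c)\times[c,\infty)$. Therefore $M$ is diffeomorphic to the interior of
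the compact manifold $\{H\le c+1\}$. \qed

\subsection{Proof of Theorem \ref{Main}}

Take $\delta$ from Theorem \ref{General}, and let
$\rho=s\max\{r_p,R_0\}^\alpha$ with $R_0>0$. This function is positive, equals
$sr_p^\alpha$ outside a compact set, and has Lipschitz constant at most
$s\alpha R_0^{\alpha-1}$. If $\alpha<1$, that constant is at most $1$ for large
$R_0$. If $\alpha=1$, it equals $s\le\delta<1$. In both cases Theorem
\ref{General} applies. \qed

\end{document}
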